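# Exact traveling pulses and their speed law in a slow-fast FitzHugh–Rinzel network

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that a chain of diffusively coupled FitzHugh–Rinzel neurons carries exact traveling pulses with an oscillating carrier. Earlier envelope solitons for this chain were obtained formally, after some of its fixed coefficients had been treated as small. Here the equations are left unchanged. For every coupling strength $D>0$ and every sufficiently small slow rate $\mu$, we find at least of order $\mu^{-1/2}$ stimulus currents at which an exponentially localized pulse travels through a stable resting state. The envelope obeys a complex Ginzburg–Landau equation coupled to an inhibitory wake. We show that this system has a nondegenerate branch of pulses, and we transfer them to the lattice with error bounds. The speed is $C\sqrt{\mu D}\,(1+O(\mu))$, where $C$ can be taken arbitrarily close to an explicit constant $C_*\approx0.783$.

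> **Can a small burst of oscillations cross a chain of slow-fast neurons without ever changing its form? We show that it can in the FitzHugh–Rinzel chain. The fast variables hold the burst together, while the slow variable accumulates behind it and pushes it forward. The motion is exact on the lattice when each neuron repeats the activity of its neighbor a whole number of carrier periods later.**

## 1. Introduction

Modulated nerve impulses in chains of model neurons are often studied by a semi-discrete expansion leading to a complex Ginzburg–Landau equation (CGLE) [1,2]. Mondal et al. [3] applied this method to the FitzHugh–Rinzel (FHR) chain. They reported envelope solitons and multi-bump profiles, that is, packets with many oscillations under one envelope.

Their calculation is formal. It treats the damping coefficient $-3$ and the feedback coefficient $1-\mu/4$ as small, and it omits the constant forcing. It therefore leaves open whether the network itself has such pulses. For the continuous FHR medium, De Angelis [4] found explicit fronts, under the condition that the two recovery rates have opposite signs.

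Rigorous lattice results are available for the FitzHugh–Nagumo model [5,6]. They concern large pulses built from the fronts of a bistable fast equation. The fast subsystem of the present model has only one equilibrium, so that construction does not apply. To our knowledge, no traveling pulse has previously been proved to exist in the FHR chain.

We prove existence for every $D>0$ and determine the profile, frequency, speed and required current (Theorem 1 and Corollary 1). The amplitude equation that results differs from the CGLE of [3], because the slow variable survives as a separate field and selects the speed.

Several ingredients have precedents.

- The chirped sech pulse of the cubic CGLE is due to Hocking and Stewartson [7] and to Pereira and Stenflo [8]. Bifurcations near it were studied in [9].
- Its moving version in the presence of an integral term is known in laser theory [10,11].
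- Riecke [12] studied how a slow mode affects the drift of envelope pulses. A square-root speed law is familiar from the slow FitzHugh–Nagumo pulse [13].
- Commensurate moving breathers are discussed in [14]. Our passage to the lattice by Fourier multipliers is in the spirit of [15].

Section 2 introduces the model and the profile equation. Section 3 derives the amplitude equation. Section 4 constructs its pulses and proves the main theorem. Section 5 treats plane-wave perturbations of the resting state, and Section 6 discusses the scope of the result. Two estimates are proved in the appendices.

## 2. The excitable network and the approach to its solution

### 2.1. Formulation of the model

We consider the network of [3] on the infinite chain $k\in\mathbb Z$:

$$
\begin{aligned}
\dot v_k&=w_k-4(v_k^3-v_k)-z_k+I+D(v_{k+1}-2v_k+v_{k-1}),\\
\dot w_k&=-(4v_k+1+w_k),\\
\dot z_k&=\mu\big(1.25\,v_k-(z_k-z_0)/4\big).
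\end{aligned}\tag{1}
$$

Here $v$ is the voltage, $w$ the recovery variable, $z$ the slow variable, $I$ the current and $z_0$ a constant. The unique homogeneous resting state is given by

$$
w_*=-4v_*-1,\qquad z_*=z_0+5v_*,\qquad I=4v_*^3+5v_*+1+z_0 .
$$

We parametrize $I$ by a detuning $\delta$, through $12v_*^2=3+\mu\delta$ with $v_*<0$. For bounded $\delta$,

$$
I=z_0-2-\tfrac23\mu\delta+O(\mu^2),\qquad b:=-12v_*=6+O(\mu).\tag{2}
$$

Throughout, we write

$$
\epsilon=\sqrt\mu,\quad h=\sqrt{\mu/D},\quad s=\mu/4,\quad \omega_0=\sqrt3,
$$

$$
\chi(\lambda)=\lambda-1+\frac4{\lambda+1}=\frac{\lambda^2+3}{\lambda+1},\qquad \tau=\chi'(i\omega_0)=\frac{3+i\sqrt3}{2}.
$$

### 2.2. The solution method

For a positive integer $m$, we seek a wave of speed $c=\omega/(2\pi m)$ in the form

$$
v_k(t)=v_*+\epsilon\varphi(\theta),\qquad \theta=\omega t-2\pi mk,\qquad \omega=\omega_0+\mu\Omega .
$$

Let $\xi$ be the Fourier variable of $\theta$. The last two equations of (1) give $w-w_*$ and $z-z_*$ from $\epsilon\varphi$ through the multipliers

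$$
-\frac4{1+i\omega\xi}\qquad\text{and}\qquad\frac{5s}{s+i\omega\xi}.\tag{3}
$$

The first equation then becomes, with no approximation,

$$
\Sigma\varphi=\epsilon b\varphi^2-4\epsilon^2\varphi^3,\qquad
\Sigma(\xi)=\chi(i\omega\xi)+\mu\delta+\frac{5s}{s+i\omega\xi}+4D\sin^2(\pi m\xi).\tag{4}
$$

We use the same letter for a multiplier and its symbol. Given $\mu$, $D$ and $m$, the unknowns are $\varphi$, $\Omega$ and $\delta$. Define

$$
C=\frac{\sqrt3}{2\pi m\sqrt{\mu D}},\qquad r=\frac h{2\pi m}=\frac{\mu C}{\omega_0},\qquad x=-r\theta=h(k-ct).\tag{5}
$$

We combine $\Omega$ and $\delta$ into the complex unknown $E=\delta+i\tau\Omega-5i/(4\sqrt3)$. Conversely,

$$
\delta=\operatorname{Re}E+\frac{\operatorname{Im}E}{\sqrt3}+\frac5{12},\qquad
\Omega=\frac23\operatorname{Im}E+\frac5{6\sqrt3}.\tag{6}
$$

## 3. The equation for the amplitude

The expansion in this section is justified in Section 4.3. Put

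$$
\varphi\approx A(x)e^{i\theta}+\text{c.c.}+\epsilon\big(B_0(x)+B_2(x)e^{2i\theta}+\overline{B_2(x)}e^{-2i\theta}\big).
$$

The mode $e^{ij\theta+i\kappa x}$ has $\xi=j-r\kappa$, and $\sin^2(\pi m\xi)=\sin^2(h\kappa/2)$ because $m$ is an integer. Define

$$
n_0=\frac1{\Sigma(-r\kappa)},\qquad n_1=\frac\mu{\Sigma(1-r\kappa)},\qquad n_2=\frac1{\Sigma(2-r\kappa)} .
$$

We set $n_0=n_2=0$ for $|r\kappa|>1/2$, and $n_1=0$ for $|r\kappa|>1/4$. As $h\to0$ with $C$ fixed, these symbols tend to

$$
n_0^0=\Big(3+\frac5{1-4iC\kappa}\Big)^{-1},\qquad n_1^0=\frac1{M_0},\qquad n_2^0=-\frac{1+2\sqrt3\,i}9,
$$

where $M_0(\kappa)=\kappa^2-i\tau C\kappa+E$.

The zeroth and second harmonics of (4) give $B_0=12n_0^0|A|^2$ and $B_2=6n_2^0A^2$. The first harmonic gives $M_0A=N_0(A)$, with

$$
N_0(A)=144\,A\,n_0^0(|A|^2)+72\,\bar A\,n_2^0(A^2)-12|A|^2A.\tag{7}
$$

Since $144n_0^0=48-60/(2-3iC\kappa)$, we arrive at

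$$
\begin{gathered}
A''+\tau CA'-(E+Y)A+g|A|^2A=0,\qquad g=28-16\sqrt3\,i,\\
Y(x)=\frac{20}C\int_x^\infty e^{2(x-x')/(3C)}|A(x')|^2\,dx' .
\end{gathered}\tag{8}
$$

The field $Y$ is the wake left by the slow variable. It changes the character of the nonlinearity. Without it, $\operatorname{Re}(g/\tau)=6$ and the cubic term amplifies. For a uniform oscillation $Y=30|A|^2$, so $\operatorname{Re}((g-30)/\tau)=-9$ and the cubic term saturates.

## 4. Traveling wave profiles

Let $\beta$ be the positive root of $\beta^2+\frac{7\sqrt3}4\beta=2$, and set

$$
\beta=\frac{5\sqrt{11}-7\sqrt3}8,\qquad p=1-i\beta,\qquad a=\Big(\frac{\sqrt3\,\beta}{16}\Big)^{1/2},\qquad \Gamma=20a^2,
$$

$$
C_*=\Big(\frac{\Gamma}{|p|^2\operatorname{Re}\tau}\Big)^{1/2}=\Big(\frac{5\sqrt3\,\beta}{6(1+\beta^2)}\Big)^{1/2}\approx0.783.\tag{9}
$$

Then $ga^2=p(p+1)$. Also $\beta^2<1/3$, because $\frac13+\frac74>2$.

### 4.1. The linearization at the chirped pulse

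Write $S=\operatorname{sech}X$, $T=\tanh X$ and $\Phi=S^p$. The function $\Phi$ solves $\Phi''-p^2\Phi+p(p+1)|\Phi|^2\Phi=0$ [7,8]. The linearization is

$$
Lf=f''-p^2f+p(p+1)\big(2|\Phi|^2f+\Phi^2\bar f\big).
$$

All spaces are regarded as real vector spaces. The operator $L:H^2\to L^2$ preserves parity and is a compact perturbation of the isomorphism $\partial_X^2-p^2$. It thus has Fredholm index zero on even functions and on odd functions.

**Lemma 1.** *The kernel of $L$ is spanned by $i\Phi$ and $\Phi'$. The function $ip\Phi$ spans a complement of the range among even functions.*

*Proof.* We have $L(\Phi U)=\Phi\,\ell U$, where

$$
\ell U=U''-2pTU'+2p(p+1)S^2\operatorname{Re}U .
$$

For $\alpha\in\mathbb C$, $\iota\in\{0,1\}$ and $n\ge0$, differentiation gives

$$
\ell(\alpha T^\iota S^n)=n(n+2p)\,\alpha T^\iota S^n-(\mathcal B_{n+\iota}\alpha)\,T^\iota S^{n+2},\tag{10}
$$

with $\mathcal B_j\alpha=j(j+1+2p)\alpha-2p(p+1)\operatorname{Re}\alpha$. As a map of $\mathbb R^2$,

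$$
\det\mathcal B_j=j(j-1)\big[(j+3)(j+4)+6\beta^2\big],
$$

which is nonzero for $j\geq2$.

Suppose that a closed subspace contains $\operatorname{Ran}L$ and $\mathbb C\,T^\iota S^2\Phi$. By (10) and induction, it contains $\mathbb C\,T^\iota S^n\Phi$ for every even $n\ge2$. By the Weierstrass theorem in the variable $S^2$, no nonzero function of parity $(-1)^\iota$ is orthogonal to all of these. The subspace therefore contains every $L^2$ function of that parity.

In the odd case, $\ell(iT)=-2i(1+p)TS^2$. So the range contains one real direction of $\mathbb C\,TS^2\Phi$ and has codimension at most one.

In the even case,

$$
\ell(1)=2p(p+1)S^2,\qquad \ell(i\log S)=2ip-i(1+2p)S^2 .
$$

The numbers $p(p+1)$ and $i(1+2p)$ are independent over $\mathbb R$, since $\operatorname{Re}\big(\frac1p+\frac1{p+1}\big)>0$. Hence $\operatorname{Ran}L+\mathbb R\,ip\Phi$ contains all even functions.

Finally, $Li\Phi=L\Phi'=0$ and both indices are zero, so both codimensions equal one. ∎

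The odd part of the range is described by the next lemma, which is proved in Appendix A.

**Lemma 2.** *There is a bounded real-linear functional $\Lambda$ on $L^2$ that vanishes on $\operatorname{Ran}L$ and on even functions, and satisfies $\Lambda(T\Phi)>0$ and $\Lambda(X\Phi)>0$.*

Since $\ell(iX)=-2ipT$, we have $\Lambda(ipT\Phi)=0$. It follows that

$$
\Lambda(\alpha T\Phi)=\operatorname{Re}(\alpha\bar p)\,\Lambda(T\Phi),\qquad\alpha\in\mathbb C.\tag{11}
$$

### 4.2. Pulses of the amplitude equation

**Proposition 1.** *There is $C_1\in(0,C_*)$ such that, for each $C\in(C_1,C_*)$, equation (8) has a solution $(A_C,E_C)\in H^2\times\mathbb C$. It depends smoothly on $C$ and has the following properties.*

*(i) The branch can be parametrized by a small width $\sigma>0$ so that*

$$
A_C(x)=\frac a\sigma F\Big(\frac x\sigma\Big),\qquad \|F-\Phi\|_{H^2}=O(\sigma),\qquad \sigma^2E_C=p^2+O(\sigma),
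$$

*and $C=C_*-c_1\sigma+o(\sigma)$ with $c_1>0$.*

*(ii) The symbol $M_0$ has no real zero, and $A_C$ and all its derivatives decay exponentially.*

*(iii) The linearization $\mathcal L:H^2\to L^2$ of (8) with respect to $A$ satisfies*

$$
\ker\mathcal L=\operatorname{span}\{iA_C,A_C'\},\qquad \operatorname{Ran}\mathcal L\oplus\mathbb CA_C=L^2 .
$$

*(iv) The detuning $\delta_C$ given by (6) exceeds $1$ and tends to $+\infty$ as $C\to C_*$.*

*Proof.* Put $X=x/\sigma$, $A=(a/\sigma)F(X)$, $\hat E=\sigma^2E$ and $\gamma=2\sigma/(3C)$. Equation (8) becomes

$$
\mathcal G:=F''+\sigma\tau CF'-\hat EF+p(p+1)|F|^2F-\frac{\Gamma\sigma}CF\int_X^\infty e^{\gamma(X-X')}|F|^2dX'=0.\tag{12}
$$

*Step 1: an approximate solution.* First replace the exponential in (12) by $1$ and, as in [10,11], try $F_\sigma=e^{iq_\sigma X}\Phi$. The integral equals $1-T$, and the terms in $S^2$ cancel. The terms in $T$ and the constant terms vanish if

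$$
p(2iq_\sigma+\sigma\tau C)=\frac{\Gamma\sigma}C,\qquad \hat E=p^2-q_\sigma^2+iq_\sigma\sigma\tau C-\frac{\Gamma\sigma}C .
$$

The first relation gives $C=C_*$ and $q_\sigma=\sigma C_*(3\beta-\sqrt3)/4$. Let $\hat E_\sigma$ be the value then given by the second.

*Step 2: an exact solution.* In the full equation (12), substitute

$$
F=F_\sigma+f,\qquad \hat E=\hat E_\sigma+ip\eta,\qquad C=C_*+d/\sigma,
$$

where $\eta,d\in\mathbb R$ and $f\in H^2$ is orthogonal to $\ker L$. Call the result $G(f,\eta,d;\sigma)$. This map is smooth into $L^2$ for $\sigma,C>0$, and

$$
G(0,0,d;\sigma)=d\tau F_\sigma'+\frac{\Gamma d}{CC_*}(1-T)F_\sigma+\frac{3\Gamma\gamma}2F_\sigma\int_X^\infty\big(1-e^{\gamma(X-X')}\big)S(X')^2dX'.\tag{13}
$$

In particular, $G(0,0,0;\sigma)=O(\sigma^2)$. Moreover,

$$
\partial_dG=\tau F'+\frac\Gamma{C^2}F\int_X^\infty\big(1+\gamma(X-X')\big)e^{\gamma(X-X')}|F|^2dX' .
$$

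The kernel in this integral has modulus at most $1$ and tends pointwise to $1$. By dominated convergence, the derivative $DG$ tends in norm, uniformly on the ball $\|(f,\eta,d)\|\le\sigma^{3/2}$, to

$$
\mathcal A(f,\eta,d)=Lf-\eta\,ip\Phi+dZ,\qquad Z=\tau\Phi'+\frac\Gamma{C_*^2}(1-T)\Phi .
$$

Using $\Phi'=-pT\Phi$, (9) and (11), we find

$$
\Lambda(Z)=-\frac{2\Gamma}{C_*^2}\Lambda(T\Phi)\neq0.\tag{14}
$$

By Lemma 1 and (14), $\mathcal A$ is an isomorphism. The contraction principle now gives a unique zero of $G$ in the ball. This zero is $O(\sigma^2)$, and it is smooth in $\sigma>0$ by the implicit function theorem.

*Step 3: variation of the speed.* At fixed $d=O(\sigma^2)$ we have $\partial_\sigma\gamma=2/(3C_*)+O(\sigma)$. The kernel bound of Step 2 shows that $\partial_\sigma D_{(f,\eta)}G$ is bounded. At the zero, $\partial_\sigma G$ therefore equals the $\sigma$-derivative of (13) up to $O(\sigma^2)$. Since

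$$
\int_X^\infty(X'-X)S(X')^2dX'=\log(2\cosh X)-X,
$$

we obtain

$$
\partial_\sigma G=\frac{4\Gamma\sigma}{3C_*^2}\big(\log(2\cosh X)-X\big)\Phi+O(\sigma^2)\quad\text{in }L^2.
$$

Differentiating $G=0$ along the branch gives $\mathcal A\,\partial_\sigma(f,\eta,d)=-\partial_\sigma G+o(\sigma)$. Apply $\Lambda$ and use (14):

$$
\partial_\sigma d=-2c_1\sigma+o(\sigma),\qquad c_1=\frac{\Lambda(X\Phi)}{3\Lambda(T\Phi)}>0 .
$$

Thus $d=-c_1\sigma^2+o(\sigma^2)$ and $C'(\sigma)\to-c_1$. This proves (i) and allows $C$ to be used as the parameter.

*Step 4: decay and nondegeneracy.* For small $\sigma$, the roots of $\kappa^2-i\sigma\tau C\kappa+\hat E$ are near $\pm ip$, so they are not real. Hence $F\in H^2$ solves a linear differential equation whose limiting equation at $\pm\infty$ is hyperbolic. This gives (ii).

Let $\tilde{\mathcal L}=\partial_F\mathcal G$, the rescaled form of $\mathcal L$. It is a compact perturbation of an isomorphism, so it has index zero. The invertibility of $DG$ gives

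$$
\operatorname{Ran}\tilde{\mathcal L}+\mathbb CF+\mathbb R\,\partial_C\mathcal G=L^2 .
$$

Solutions of (12) are mapped to solutions by $(F,\hat E,\sigma)\mapsto(\lambda F(\lambda X),\lambda^2\hat E,\lambda\sigma)$. Differentiating this symmetry, and then the branch, yields

$$
\tilde{\mathcal L}(F+XF')-2\hat EF+\sigma\partial_\sigma\mathcal G=0,
$$

$$
\tilde{\mathcal L}\,\partial_\sigma F-\hat E'(\sigma)F+C'(\sigma)\partial_C\mathcal G+\partial_\sigma\mathcal G=0 .
$$

Because $C'(\sigma)\ne0$, the function $\partial_C\mathcal G$ lies in $\operatorname{Ran}\tilde{\mathcal L}+\mathbb CF$. That sum is therefore all of $L^2$. The kernel contains the independent functions $iF$ and $F'$, and (iii) follows from the index.

Finally, (6) and (i) give

$$
\sigma^2\delta_C\to1-\beta^2-\frac{2\beta}{\sqrt3}=(1-\sqrt3\,\beta)\Big(1+\frac\beta{\sqrt3}\Big)>0 .
$$

Taking $C_1$ close enough to $C_*$ proves (iv). ∎

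### 4.3. Exact pulses of the network

Let $Y_C$ and $\Omega_C$ correspond to $(A_C,E_C)$ through (8) and (6).

**Theorem 1.** *For each compact interval $J\subset(C_1,C_*)$ there is $h_0>0$ with the following property. Let $\mu,D>0$ and $m\in\mathbb N$ satisfy*

$$
h=\sqrt{\mu/D}\le h_0,\qquad C=\frac{\sqrt3}{2\pi m\sqrt{\mu D}}\in J .
$$

*Then there is a current $I$ for which (1) has a nonconstant solution that depends only on $k-ct$ and tends exponentially to the resting state as $k-ct\to\pm\infty$. With $\Delta=\sqrt\mu+h$ and $x=h(k-ct)$,*

$$
\begin{aligned}
v_k(t)&=v_*+2\sqrt\mu\,\operatorname{Re}\big(A_C(x)e^{i\omega t}\big)+O(\sqrt\mu\,\Delta),\\
z_k(t)&=z_*+\tfrac14\mu\,Y_C(x)+O(\mu\Delta),\\
I&=z_0-2-\tfrac23\mu\,\delta_C+O(\mu\Delta),\\
\omega&=\sqrt3+\mu\,\Omega_C+O(\mu\Delta),\\
c&=\frac\omega{2\pi m}=C\sqrt{\mu D}\,\big(1+O(\mu)\big).
\end{aligned}
$$

*The estimates hold for all $k\in\mathbb Z$ and $t\in\mathbb R$, with constants depending only on $J$.*

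Below, $K$ denotes constants depending only on $J$. By (5), $\mu\le Kh$, so $\mu$ is small whenever $h$ is. We need the following bounds, which are proved in Appendix B.

**Lemma 3.** *Uniformly for $C\in J$, $E$ near $E_C$ and small $h$:*

*(a) If $\big||\xi|-1\big|\ge1/4$, then $|\Sigma(\xi)|\ge(1+|\xi|)/K$, and the first two $E$-derivatives of $1/\Sigma$ are $O(\mu)$.*

*(b) For $j=0,2$, we have $|n_j-n_j^0|\le K\mu(1+\kappa^2)$.*

*(c) $\Sigma$ has no real zero, and $\sup|n_1-n_1^0|\le Kh$. Moreover, $\partial_En_1\to\partial_En_1^0$ uniformly as $h\to0$, and $\partial_E^2n_1$ is bounded.*

*Proof of Theorem 1.* We work in the Wiener algebra $W$ of functions $f(y)=\int\hat f(\kappa)e^{i\kappa y}d\kappa$, with norm $\|\hat f\|_{L^1}$. Its elements vanish at infinity, and $H^1\subset W$. The norm dominates the supremum norm and is unchanged by dilations and by multiplication by $e^{ij\theta}$. We may therefore pass freely between $\theta$ and $x$. The norm of a multiplier is at most the supremum of its symbol.

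We use one elementary fact.

> $(*)$ Let $u\in W$, and let $n$ be a bounded symbol that tends to zero at infinity. Then $f\mapsto n(uf)$ is compact on $W$. If the symbols $\tilde n_h$ are uniformly bounded and tend to zero locally uniformly, then $f\mapsto n(u\,\tilde n_hf)$ tends to zero in operator norm.

Indeed, $\kappa'\mapsto n(\cdot)\hat u(\cdot-\kappa')$ is a continuous curve in $L^1$ that tends to zero at infinity. The transform of $n(uf)$ is the integral of this curve against $\hat f$, and both claims follow.

*Step 1: removal of the noncritical frequencies.* Let $\Pi$ be the cutoff to $|r\kappa|\le1/4$, and let $Q$ be the cutoff to $\big||\xi|-1\big|>1/4$. For $A$ in a bounded subset of $W$, put

$$
\psi=e^{i\theta}(\Pi A)(x),\qquad \varphi=\psi+\bar\psi+\epsilon\varphi_1,
$$

with $\varphi_1=Q\varphi_1$ real. The $Q$-part of (4) is

$$
\varphi_1=\Sigma^{-1}Q\,(b\varphi^2-4\epsilon\varphi^3).
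$$

The right side is real because $\Sigma(-\xi)=\overline{\Sigma(\xi)}$. By Lemma 3(a), it is a contraction in $\varphi_1$, with constant $O(\epsilon)$, on a fixed ball. Its fixed point is

$$
\varphi_1=12\,n_0(|\Pi A|^2)+\big(6e^{2i\theta}n_2((\Pi A)^2)+\text{c.c.}\big)+O(\epsilon).\tag{15}
$$

Here and in (16), the remainder is $O(\epsilon)$ in $W$, together with its first two derivatives in $(A,E)$.

*Step 2: the critical band.* It remains to solve (4) for $\xi\in[3/4,5/4]$, since the negative band follows by conjugation. The spectrum of $(\psi+\bar\psi)^2$ misses this band. So do the spectra of the cubic terms carrying $e^{-i\theta}$ or $e^{\pm3i\theta}$. After inserting (15), the remaining equation is

$$
H_h(A,E):=A-n_1\big[N_h(\Pi A)+O(\epsilon)\big]=0,\tag{16}
$$

where $N_h$ is (7) with $n_j$ in place of $n_j^0$. Any solution of (16) automatically satisfies $A=\Pi A$.

The limiting map is $H_0(A,E)=A-M_0^{-1}N_0(A)$, which vanishes at $(A_C,E_C)$. By (8), every Sobolev norm of $A_C$ is bounded for $C\in J$. Lemma 3 therefore gives

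$$
\|H_h(A_C,E_C)\|_W\le K\Delta.\tag{17}
$$

We also have $DH_h\to DH_0$ in operator norm at $(A_C,E_C)$. For the $E$-derivative this follows from Lemma 3(b,c). For the $A$-derivative, first replace $n_1$ and the coefficient functions built from $\Pi A_C$ by their norm limits. Each remaining difference contains a factor $n_j-n_j^0$ with $j\in\{0,2\}$, or a factor $1-\Pi$. These differences tend to zero by $(*)$, because $n_1^0$ decays, $n_2^0$ is constant, and $n_0^0$ is a constant plus a decaying symbol.

The convergence is uniform on $J$, since $\{A_C:C\in J\}$ is compact in $W$. By Lemma 3, the second derivatives of $H_h$ are uniformly bounded near $(A_C,E_C)$.

*Step 3: solution of (16).* At $(A_C,E_C)$,

$$
DH_0(f,E_1)=f-M_0^{-1}\big(DN_0(A_C)f-E_1A_C\big).
$$

By $(*)$, this map $W\times\mathbb C\to W$ is Fredholm of real index two.

Let $(f,E_1)$ belong to its kernel. The expression in parentheses lies in $L^2$, because $f$ is bounded and $A_C,Y_C\in L^2\cap L^\infty$. Hence $f\in H^2$ and $\mathcal Lf=E_1A_C$. By Proposition 1(iii), $E_1=0$ and $f\in\operatorname{span}\{iA_C,A_C'\}$.

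The kernel thus has dimension two, so $DH_0$ is onto. By continuity and compactness, it has right inverses $\mathcal R_C$ that are uniformly bounded on $J$. For small $h$, the map

$$
u\mapsto u-H_h\big((A_C,E_C)+\mathcal R_Cu\big)
$$

is a contraction of a small fixed ball in $W$. By (17), its fixed point gives a solution of (16) with

$$
\|A-A_C\|_W+|E-E_C|\le K\Delta .
$$

*Step 4: properties of the wave.* We have obtained a real, nonzero solution $\varphi\in W$ of (4). Since $\Sigma(\xi)-i\omega\xi$ is bounded, $\varphi'\in W$. Together with (3), $\varphi$ therefore gives a classical solution of (1).

The formulas for $v$, $I$, $\omega$ and $c$ follow from (2), (5), (6) and the identity $e^{i\theta}=e^{i\omega t}$ on the lattice. The second multiplier in (3) is bounded by $5$. It is $O(\mu)$ on the first and second harmonics, and it equals $5/(1-4iC\kappa)+O(\mu)$ on the zeroth. The formula for $z$ then follows from (15), because

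$$
\frac{60\,n_0^0}{1-4iC\kappa}=\frac14\cdot\frac{60}{2-3iC\kappa}.
$$

It remains to prove exponential decay. In a thin strip about the real axis, $\Sigma$ is analytic and nonzero, and $1/\Sigma=O(1/|\xi|)$. By the Paley–Wiener theorem, $\Sigma^{-1}$ is convolution with a kernel $\mathcal K$ satisfying $e^{\lambda|\theta|}\mathcal K\in L^1$ for some $\lambda>0$. Thus

$$
\varphi=\mathcal K*(V\varphi),\qquad V=\epsilon b\varphi-4\epsilon^2\varphi^2,
$$

and $V$ vanishes at infinity.

The weights $\varpi_N=\min(e^{\lambda|\theta|},N)$ satisfy $\varpi_N(\theta)\le e^{\lambda|\theta-\theta'|}\varpi_N(\theta')$. Splitting off a bounded interval outside which $V$ is small, we get

$$
\|\varpi_N\varphi\|_\infty\le K'+\tfrac12\|\varpi_N\varphi\|_\infty,
$$

with $K'$ independent of $N$. Letting $N\to\infty$ proves that $\varphi$ decays exponentially. By (3), so do $w-w_*$ and $z-z_*$. ∎

**Corollary 1.** *There is $\delta_0>0$ with the following property. Fix any $D>0$ and $\delta_1>\delta_0$. For every sufficiently small $\mu>0$, each point of the interval*

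$$
\big[z_0-2-\tfrac23\mu\delta_1,\ z_0-2-\tfrac23\mu\delta_0\big]
$$

*is within $O(\mu^{3/2})$ of a current at which (1) has an exact traveling pulse. In particular, the number of such currents is at least a constant times $\mu^{-1/2}$.*

*Proof.* By Proposition 1(iv), the values of $\delta_C$ cover some half-line $[\delta_0,\infty)$. Choose $J$ on which they cover $[\delta_0,\delta_1]$. For fixed $D$, consecutive integers $m$ give values of $C$ in $J$ that are $O(\sqrt\mu)$ apart. The function $\delta_C$ is Lipschitz on $J$ and $\Delta=O(\sqrt\mu)$, so Theorem 1 gives the claim. ∎

## 5. Plane waves and the stability of the resting state

A perturbation of the resting state proportional to $e^{\lambda t+iqk}$ satisfies

$$
\chi(\lambda)+\frac{5s}{s+\lambda}+\varrho=0,\qquad\varrho=\mu\delta+4D\sin^2(q/2).\tag{18}
$$

The corresponding characteristic polynomial is

$$
\lambda^3+(s+\varrho)\lambda^2+(3+5s+\varrho+s\varrho)\lambda+s(8+\varrho).
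$$

If $\delta\ge5/12$, then $\varrho\ge5s/3$ for every $q$. In that case

$$
(s+\varrho)(3+5s+\varrho+s\varrho)>3(s+\varrho)+s\varrho\ge s(8+\varrho).
$$

By the Routh–Hurwitz criterion, every plane wave decays. The rate is uniform in $q$ by compactness, so the resting state is exponentially stable in $\ell^2(\mathbb Z)$.

For the pulses of Theorem 1, $\delta=\delta_C+O(\Delta)$ with $\delta_C>1$. After decreasing $h_0$ if necessary, **every one of these pulses travels through a stable resting state.**

Equation (18) also shows why the rescaling of coefficients in [3] matters. For any current, $\varrho\geq 12v_*^2-3\ge-3$, so $\lambda=0$ is never a root. For $\lambda=i\nu\ne0$, the imaginary part of (18) reads

$$
\frac{\nu^2-3}{\nu^2+1}=\frac{5s}{s^2+\nu^2},
$$

which forces $|\nu|>\sqrt3$. The carrier used in [3] has $\nu^2=1.25\mu+4D\sin^2(q/2)$. At the values $\mu=0.003$, $D=0.01$, $q=1.5$ used there, this gives $\nu\approx0.15$. That carrier is therefore not a linear wave of (1).

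## 6. Conclusions and Discussion

We have proved that the unmodified FHR chain has exact, exponentially localized traveling pulses for every coupling strength, once $\mu$ is small enough and the current is suitably chosen. The pulses are multi-bump waves in the sense of [3]: each neuron performs of order $1/\mu$ oscillations while the envelope passes. The envelope is close to a chirped sech profile, and the error bounds hold for all time.

The speed is set by the wake of the slow variable rather than by a linear group velocity. The ratio $c/\sqrt{\mu D}$ approaches the constant (9) when first $\mu\to0$ and then $\sigma\to0$.

The result is asymptotic. We have not computed $C_1$ or $h_0$, so we make no claim for a particular numerical pair $(\mu,D)$. Existence is proved for a finely spaced set of currents, not for a whole interval. The stability statement concerns the resting state only. By analogy with the slow FitzHugh–Nagumo pulse, we expect the pulses themselves to be unstable threshold solutions, but we have not proved this.

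## Appendix A. Proof of Lemma 2

*Construction.* Let $y=\log\cosh X$ and $\vartheta=S^2/T^2=1/(e^{2y}-1)$, so that $\vartheta\le1/(2y)$. Consider the system for $R=R_1+iR_2$:

$$
\partial_yR_1=\beta(\vartheta-2)R_2,\qquad \partial_yR_2=2\beta R_1-\vartheta R_2.\tag{A1}
$$

The point $y=0$ is regular singular, with exponents $0$ and $-1/2$. Hence there is an analytic solution with $R(0)=1$.

Put $\rho=TS^2R(y)$, a smooth odd function of $X$. System (A1) is equivalent to

$$
\rho'+2pT\rho=\zeta,\qquad \zeta:=\frac{S^2}T\operatorname{Re}(p\rho).
$$

Using $(S^2/T)'=-2S^2-S^4/T^2$ and $\operatorname{Re}p=1$, we get $\zeta'=-2S^2\operatorname{Re}(p(p+1)\rho)$. For smooth compactly supported $U$, integration by parts then gives

$$
\operatorname{Re}\int\rho\,\ell U\,dX=\int\big[\zeta'+2S^2\operatorname{Re}(p(p+1)\rho)\big]\operatorname{Re}U\,dX=0 .
$$

Define $\Lambda(f)=\operatorname{Re}\int\rho f/\Phi\,dX$. We show next that $R$ is bounded, so that $\rho/\Phi\in L^2$. Then $\Lambda$ is bounded and vanishes on even functions. By density, it also vanishes on $\operatorname{Ran}L$.

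*Bounds on $R$.* Take $X\ge0$, and let $\mathcal M(y)=\max_{[0,y]}|R|$. From $\partial_y(TR_2)=2\beta TR_1$ and the monotonicity of $T$, we have $|R_2|\le2\beta y\mathcal M$. Also,

$$
|R|\,\partial_y|R|=\vartheta(\beta R_1R_2-R_2^2)\le\beta\vartheta|R||R_2| .
$$

Gronwall's inequality and $\beta^2<1/3$ give

$$
\mathcal M\le\exp\Big(2\beta^2\int_0^\infty\frac{y\,dy}{e^{2y}-1}\Big)=e^{\beta^2\pi^2/12}<e^{\pi^2/36}<\frac43 .
$$

Thus $|R_2|\le\frac83\beta y$.

For $y\le1/8$, we have $|\partial_yR_1|\le\frac89(\frac12+2y)<1$. So $R_1>0$ there, and hence $R_2\ge0$. For $y\ge1/8$, we have $|\vartheta-2|\le2$. In both ranges,

$$
\partial_yR_1\ge-2\beta|R_2|\ge-\tfrac{16}9y,\qquad\text{and so}\qquad R_1\ge1-\tfrac89y^2 .
$$

*Positivity.* We use $dy=T\,dX$, $S^2=e^{-2y}$, $T\le1$ and $X\le y+\log2$. These give

$$
\tfrac12\Lambda(T\Phi)=\int_0^\infty T^2S^2R_1\,dX\ge\frac13-\frac89\int_0^\infty y^2e^{-2y}dy=\frac19,
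$$

$$
\tfrac12\Lambda(X\Phi)=\int_0^\infty XTS^2R_1\,dX\ge\frac12-\frac89\int_0^\infty(y+\log2)\,y^2e^{-2y}dy=\frac{3-4\log2}{18}>0 .
$$

This proves the lemma. ∎

## Appendix B. Proof of Lemma 3

Put $\nu=\omega\xi$, so that $\chi(i\nu)=(3-\nu^2)(1-i\nu)/(1+\nu^2)$. For $E$ near $E_C$ we have $\delta>0$ and, by Proposition 1(ii), $|M_0|\ge(1+\kappa^2)/K$.

(a) If $|\xi|\le3/4$, then $\nu^2\le2$ and $\operatorname{Re}\chi(i\nu)\ge1/3$. The other terms of $\Sigma$ have nonnegative real part.

If $|\xi|\ge5/4$, then $\nu^2\ge4$ and $|\operatorname{Im}\chi(i\nu)|\ge|\nu|/5$. The other terms have imaginary part $O(\mu)$.

The first two derivatives of $\Sigma$ in $(\delta,\Omega)$ are $O(\mu(1+|\xi|))$, because $s|\nu|^j\le|s+i\nu|^{j+1}$ for $j=1,2$. This gives the bounds on the derivatives of $1/\Sigma$.

(b) For $|r\kappa|\le1/2$, we have $4D\sin^2(h\kappa/2)\le\mu\kappa^2$ and $\nu-j\omega_0=O(\mu(1+|\kappa|))$. The term $5s/(s+i\nu)$ is $O(\mu)$ for $j=2$, and it equals $5/(1-4iC\kappa)+O(\mu)$ for $j=0$. The claim now follows from (a).

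For $|r\kappa|>1/2$, the claim holds because $n_j^0$ is bounded and $\mu|\kappa|\ge1/K$.

(c) On $|r\kappa|\le1/4$, put

$$
M=\frac{\Sigma(1-r\kappa)}\mu=\frac{\chi(i\nu)}\mu+\delta+\frac5{4(s+i\nu)}+\frac4{h^2}\sin^2\frac{h\kappa}2,
$$

where $\nu-\omega_0=\mu(\Omega-C\kappa\,\omega/\omega_0)$. Taylor's formula gives

$$
|M-M_0|\le K\big(\mu(1+\kappa^2)+h^2\kappa^4\big).
$$

Fix a small $\kappa_0>0$. For $|\kappa|\le\kappa_0/h$, it follows that $|M|\ge|M_0|/2$ and $|n_1-n_1^0|\le K(\mu+h^2)$.

On the whole band, $\nu\ge1$, and so

$$
|\operatorname{Im}\chi(i\nu)|=|\nu-\omega_0|\,\frac{\nu(\nu+\omega_0)}{1+\nu^2}\ge|\nu-\omega_0| .
$$

Hence $|\operatorname{Im}M|\ge C|\kappa|/2-K$. This bound controls the further zeros of $\sin(h\kappa/2)$, which are caused by the lattice. For $|\kappa|\ge\kappa_0/h$, both $n_1$ and $n_1^0$ are therefore $O(h)$.

We conclude that $\sup|n_1-n_1^0|\le Kh$ and $|n_1|\le K/(1+|\kappa|)$. Together with (a), these lower bounds on $M$ show that $\Sigma$ has no real zero.

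Finally, $\partial_EM$ and $\partial_E^2M$ are bounded on the band, and $\partial_EM\to\partial_EM_0$ locally uniformly. The remaining claims follow from $\partial_En_1=-n_1^2\,\partial_EM$ and the uniform decay of $n_1$. ∎

## References

[1] F. M. Moukam Kakmeni, E. M. Inack, E. M. Yamakou, Localized nonlinear excitations in diffusive Hindmarsh–Rose neural networks, Phys. Rev. E 89 (2014) 052919.

[2] A. S. Tankou Tagne, C. N. Takembo, H. G. Ben-Bolie, P. Owona Ateba, Localized nonlinear excitations in diffusive memristor-based neuronal networks, PLoS One 14 (2019) e0214989.

[3] A. Mondal, A. Mondal, M. A. Aziz-Alaoui, R. K. Upadhyay, S. K. Sharma, C. G. Antonopoulos, The generation of diverse traveling pulses and its solution scheme in an excitable slow-fast dynamics, arXiv:2207.14052 (2022).

[4] M. De Angelis, A note on explicit solutions of FitzHugh–Rinzel system, arXiv:2201.11074 (2022).

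[5] H. J. Hupkes, B. Sandstede, Traveling pulse solutions for the discrete FitzHugh–Nagumo system, SIAM J. Appl. Dyn. Syst. 9 (2010) 827–882.

[6] W. M. Schouten, H. J. Hupkes, Nonlinear stability of pulse solutions for the discrete FitzHugh–Nagumo equation with infinite-range interactions, arXiv:1807.11736 (2018).

[7] L. M. Hocking, K. Stewartson, On the nonlinear response of a marginally unstable plane parallel flow to a two-dimensional disturbance, Proc. R. Soc. Lond. A 326 (1972) 289–313.

[8] N. R. Pereira, L. Stenflo, Nonlinear Schrödinger equation including growth and damping, Phys. Fluids 20 (1977) 1733–1734.

[9] A. Afendikov, A. Mielke, Bifurcation of homoclinic orbits to a saddle-focus in reversible systems with SO(2)-symmetry, J. Differential Equations 159 (1999) 370–402.

[10] V. S. Grigoryan, T. S. Muradyan, Evolution of light pulses into autosolitons in nonlinear amplifying media, J. Opt. Soc. Am. B 8 (1991) 1757–1765.

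[11] V. L. Kalashnikov, Chirped-pulse oscillators: an impact of the dynamic gain saturation, arXiv:0807.1050 (2008).

[12] H. Riecke, Solitary waves under the influence of a long-wave mode, Physica D 92 (1996) 69–94.

[13] M. Krupa, B. Sandstede, P. Szmolyan, Fast and slow waves in the FitzHugh–Nagumo equation, J. Differential Equations 133 (1997) 49–97.

[14] S. Flach, K. Kladko, Moving discrete breathers?, Physica D 127 (1999) 61–72.

[15] G. Friesecke, R. L. Pego, Solitary waves on FPU lattices: I. Qualitative properties, renormalization and continuum limit, Nonlinearity 12 (1999) 1601–1627.
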